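\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\oH}{\otimes_H}
\newcommand{\lie}{\mathrm{Lie}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gc}{gc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nil}{Nil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Nilpotent supplements and finite vertex algebras]{Nilpotent supplements and the root space decomposition of finite vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite solvable Lie pseudoalgebra. We give a short proof that $L=C+L'$ for some nilpotent subalgebra $C$. Its main step is one application of the Leibniz rule in the annihilation algebra of $L$.

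Two theorems of D'Andrea and Marchei follow. A generator of a finite solvable Lie pseudoalgebra can be changed, modulo the derived subalgebra, so as to generate a nilpotent one. Every finite vertex algebra $V$ is a semidirect product $U\ltimes V^{[\infty]}$, where $V^{[\infty]}$ is an abelian ideal and $U^\lie$ is nilpotent and self-normalizing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be the enveloping algebra of a finite-dimensional Lie algebra. Lie pseudoalgebras over $H$ \cite{BDK} generalize both Lie algebras and Lie conformal algebras \cite{DK,K}. Their finite modules split into generalized weight submodules under a nilpotent subalgebra. Such subalgebras are not easy to come by, however, as an element need not commute with itself.

In \cite{DM}, D'Andrea and Marchei showed that if $a$ generates a finite solvable subalgebra $S$, then some element of $a+S'$ generates a nilpotent one. They deduced a root space decomposition for finite vertex algebras. Their proof first treats modules of length two, by a triple induction with three cases. It extends this by further inductions on length, and then establishes a converse to the weight decomposition theorem. The step to vertex algebras uses an element of minimal singularity and Engel's theorem. Omirov and Tan \cite{OT} have recently shown that finite solvable Lie conformal algebras have Cartan subalgebras, all conjugate; their existence proof starts from \cite[Corollary 4.1]{DM}.

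In the first part of this paper we construct a nilpotent supplement to $L'$ in any finite solvable Lie pseudoalgebra $L$ (Theorem \ref{supplement}). Instead of correcting a generator, we look for an $H$-linear form whose kernel is a subalgebra. Such forms are functionals on an ordinary Lie algebra, the annihilation algebra of $L$. Composing a suitable one with a high power of an inner derivation produces the form we need. The statement on generators is then immediate (Corollary \ref{modification}).

In the second part we decompose a finite vertex algebra under a nilpotent supplement and obtain the root space decomposition (Theorem \ref{main}). No generic element has to be chosen, and neither Engel's theorem nor the converse mentioned above is used.

Besides basic definitions and constructions, we quote three results, all of which are also inputs of \cite{DM}. They are Lie's theorem and the weight decomposition from \cite{BDK}, and the solvability of finite vertex algebras from \cite{D}. Lemma \ref{products} is essentially due to D'Andrea \cite{D}; it is quoted in \cite{DM}, and we include a proof. The idea behind Section \ref{supplements} is classical for Lie algebras. A nonzero weight of a nilpotent algebra forces extensions to split, as in Dixmier's vanishing theorem \cite{Di}, and Cartan subalgebras of solvable algebras can be built from such splittings; compare \cite{Ba}. Our contribution is a way to run this argument that yields $H$-submodules, which the Fitting components of a single operator need not be.

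\section{Preliminaries on pseudoalgebras and linear forms}

The base field $\kk$ is algebraically closed of characteristic zero.

\subsection{Notations}

Let $H=\mathcal U(\mathfrak d)$, where $\dim\mathfrak d<\infty$, with coproduct $\Delta(h)=h_{(1)}\otimes h_{(2)}$, antipode $\varsigma$ and degree filtration $F^dH$. Degrees add under multiplication, and
\begin{equation}\label{top}
\Delta(h)\in h\otimes1+F^{d-1}H\otimes H\qquad\text{for } h\in F^dH.
\end{equation}
The ring $H$ is a left and right Noetherian domain, so it has a skew field of fractions $Q$. An $H$-module $M$ is \emph{finite} if it is finitely generated, and its \emph{rank} is $\dim_Q Q\oH M$.

We identify $H^{\otimes n}\otimes M$ with $H^{\otimes(n+1)}\oH M$ through the isomorphism $t\otimes m\mapsto(t\otimes1)\oH m$. For $n=1$, its inverse is
\begin{equation}\label{straight}
(f\otimes g)\oH m\longmapsto f\varsigma(g_{(1)})\otimes g_{(2)}m .
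\end{equation}
In particular the functor $(H\otimes H)\oH-$ is exact, and $\mathcal F(f\otimes g)=(f\otimes1)\Delta(g)$ is a bijection of $H\otimes H$.

A \emph{Lie pseudoalgebra} is an $H$-module $L$ with an $H\otimes H$-linear bracket $[a*b]\in(H\otimes H)\oH L$ which is skew-commutative and satisfies the Jacobi identity \cite{BDK}. An \emph{$L$-module} $M$ carries an $H\otimes H$-linear action $a*m\in(H\otimes H)\oH M$ such that
\begin{equation}\label{action}
[a*b]*m=a*(b*m)-\sigma_{12}\bigl(b*(a*m)\bigr),
\end{equation}
where $\sigma_{12}$ swaps the first two factors, and compositions are defined by
\begin{align*}
((f\otimes g)\oH e)*m&=(f\otimes g\otimes1)(\Delta\otimes\id)(e*m),\\
e*((f\otimes g)\oH m)&=(1\otimes f\otimes g)(\id\otimes\Delta)(e*m).
\end{align*}
If $M$ is a finite $H$-module, $\gc M$ is the Lie pseudoalgebra of all linear maps $m\mapsto a*m\in(H\otimes H)\oH M$ with $a*hm=(1\otimes h)(a*m)$. It acts faithfully on $M$.

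For $A,B\subset L$, we denote by $[A,B]$ the least $H$-submodule $P$ such that $[a*b]\in(H\otimes H)\oH P$ for all $a\in A$, $b\in B$. Set $L'=[L,L]$, $L^{[0]}=L$, $L^{[n+1]}=[L,L^{[n]}]$ and $L^{[\infty]}=\bigcap_nL^{[n]}$. Solvability and nilpotence have their usual meaning, and $\langle a\rangle$ is the subalgebra generated by $a$.

\subsection{The annihilation algebra}

The dual $X=\Hom_\kk(H,\kk)$ is a commutative algebra and a right $H$-module, with
\[
(xy)(h)=(x\otimes y)\Delta(h),\qquad (xf)(h)=x(fh).
\]
The \emph{annihilation algebra} of $L$ is $\cL=X\oH L$; see \cite[Section 7]{BDK}, whose conventions differ from ours by the antipode. Writing $a_x=x\oH a$, it is a Lie algebra under
\[
[a_x,b_y]=\sum_i(e_i)_{(xf_i)(yg_i)},\qquad\text{where } [a*b]=\sum_i(f_i\otimes g_i)\oH e_i .
\]

Let $L^*=\Hom_H(L,H)$. Each $\psi\in L^*$ determines, and is determined by, the functional $a_x\mapsto x(\psi(a))$ on $\cL$, which we also call $\psi$. Put
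\[
\psi[a*b]=\sum_i(f_i\otimes g_i)\Delta(\psi(e_i))\in H\otimes H.
\]
The definitions give
\begin{equation}\label{dual}
\psi([a_x,b_y])=(x\otimes y)\,\psi[a*b].
\end{equation}
Hence $\psi\circ\ad a_x$ is the functional attached to the $H$-linear form
\begin{equation}\label{coad}
b\longmapsto(x\otimes\id)\,\psi[a*b].
\end{equation}
Thus \emph{$L^*$ is stable under composition with inner derivations of $\cL$}.

\section{Weights of solvable and nilpotent Lie pseudoalgebras}

A nonzero element $u$ of an $L$-module is a \emph{weight vector} of weight $\phi\in L^*$ if $a*u=(\phi(a)\otimes1)\oH u$ for all $a\in L$.

\begin{rem}\label{weights}
If $\phi\neq0$, then $Hu$ is free. Indeed, take $a$ with $\phi(a)\neq0$ and $0\ne h\in H$. By \eqref{top} and \eqref{straight}, $a*hu$ equals $\phi(a)\varsigma(h)\otimes u$ up to terms whose first factor has lower degree, so $hu\neq0$.

Moreover, every weight vanishes on $L'$. For $\phi\neq0$, this follows from freeness and from \eqref{action}, which reads $(\phi[a*b]\otimes1)\oH u=0$.
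\end{rem}

A \emph{flag} of an $L$-module $M$ is a chain of $L$-submodules $0=M_0\subset\dots\subset M_r=M$ with $M_i=M_{i-1}+Hm_i$, where the class of $m_i$ in $M/M_{i-1}$ is a weight vector. The corresponding weights $\phi_i$ are the \emph{weights of the flag}. If they all vanish, then $L$ moves each $M_i$ into $M_{i-1}$.

We recall two results from \cite[Section 14]{BDK}. The first is Lie's theorem \cite[Theorem 14.3]{BDK}, iterated by Noetherianity.

\begin{thm}\label{lie}
Every finite module over a solvable Lie pseudoalgebra has a flag.
\end{thm}

\begin{thm}\label{decomposition}
Let $M$ be a finite module over a finite nilpotent Lie pseudoalgebra $C$. Then $M=\bigoplus_{\alpha\in C^*}M^\alpha$, where $M^\alpha$ is the largest submodule having a flag all of whose weights equal $\alpha$.
\end{thm}

\section{Nilpotent supplements in solvable Lie pseudoalgebras}\label{supplements}

This section is devoted to the following statement.

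\begin{thm}\label{supplement}
Every finite solvable Lie pseudoalgebra $L$ has a nilpotent subalgebra $C$ such that $L=C+L'$.
\end{thm}

\subsection{The case of one nonzero weight}

\begin{prop}\label{split}
Let $L$ be a finite Lie pseudoalgebra, and let $u\in L$ be a weight vector of weight $\phi\neq0$ for the adjoint action. If $L/Hu$ is nilpotent, then $L=K\oplus Hu$ for some subalgebra $K$.
\end{prop}

\begin{proof}
Fix $a\in L$ with $\phi(a)\neq0$. We first find $\psi\in L^*$ with $\psi(u)=1$. As $u$ is not torsion, some $H$-linear map $L\to Q$ does not vanish at $u$. Since $L$ is finite, we may clear denominators on the right and get $\psi_0\in L^*$ with $h=\psi_0(u)\neq0$. By \eqref{top},
\[
\psi_0[a*u]=(\phi(a)\otimes1)\Delta(h)=\phi(a)h\otimes1+\cdots,
\]
where the omitted terms have first factor of degree less than $\deg\phi(a)h$. Choose $x\in X$ equal to $1$ on $\phi(a)h$ and to $0$ on all elements of lower degree. By \eqref{coad}, $\psi=\psi_0\circ\ad a_x$ satisfies $\psi(u)=1$.

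The elements $u_y$, $y\in X$, form an ideal $\cI$ of $\cL$. As $\psi[b*u]=\phi(b)\otimes1$ for all $b\in L$, formula \eqref{dual} gives
\begin{equation}\label{eigen}
\psi([\eta,\zeta])=\phi(\eta)\psi(\zeta)\qquad\text{for }\eta\in\cL,\ \zeta\in\cI .
\end{equation}
Pick $\xi\in\cL$ with $\phi(\xi)=1$ and set $D=\ad\xi$. Then $\psi D=\psi$ on $\cI$, by \eqref{eigen}, and $\phi D=0$, as $\phi(L')=0$. Choose $n\geq1$ with $L^{[n]}\subset Hu$, so that $D^n\cL\subset\cI$, and define
\[
\chi=\psi D^n\in L^*.
\]
We have $\psi D^m=\chi$ for all $m\geq n$. Also $\chi=\psi$ on $\cI$, that is, $\chi(u)=1$. Therefore $L=K\oplus Hu$, where $K$ is the kernel of $\chi\colon L\to H$.

For $\eta,\zeta\in\cL$, the Leibniz rule gives
\[
\chi([\eta,\zeta])=\psi D^{2n}[\eta,\zeta]=\sum_{j=0}^{2n}\binom{2n}{j}\psi\bigl([D^j\eta,D^{2n-j}\zeta]\bigr).
\]
In each bracket on the right, one entry lies in $\cI$, so \eqref{eigen} applies. Since $\phi D=0$, only the terms $j=0$ and $j=2n$ survive:
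\[
\chi([\eta,\zeta])=\phi(\eta)\chi(\zeta)-\chi(\eta)\phi(\zeta).
\]
By \eqref{dual}, this says that $\chi[b*c]=\phi(b)\otimes\chi(c)-\chi(b)\otimes\phi(c)$ for all $b,c\in L$. If $b,c\in K$, we get $\chi[b*c]=0$, which means $[b*c]\in(H\otimes H)\oH K$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{supplement}]
Among the subalgebras $C$ with $L=C+L'$, choose one of least rank. Let $(C_i)$ be a flag of its adjoint module. If all weights of the flag vanish, $C$ is nilpotent and we are done.

Otherwise, let $i$ be the last index with $\phi_i\neq0$. Then $C/C_i$ is nilpotent, so Proposition \ref{split} applies to $C/C_{i-1}$ and a weight vector $u$ generating $C_i/C_{i-1}$. It provides a subalgebra $K\supset C_{i-1}$ with $C/C_{i-1}=K/C_{i-1}\oplus Hu$. Having nonzero weight, $u$ lies in $(C/C_{i-1})'$. Hence $C=K+C'$, and so $L=K+L'$. But $C/K\simeq H$, so $K$ has smaller rank than $C$, a contradiction.
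\end{proof}

\subsection{Subalgebras with one generator}

We now recover \cite[Theorem 4.1 and Corollary 4.1]{DM}.

\begin{cor}\label{modification}
Let $a\in L$ generate a solvable subalgebra $S$. Assume that $S$ is finite, or that $L=\gc M$ for a finite $H$-module $M$. Then there is $\bar a\in a+S'$ such that $\langle\bar a\rangle$ is nilpotent.
\end{cor}

\begin{proof}
If $S$ is finite, write $S=C+S'$ with $C$ nilpotent, and take $\bar a\in C$ congruent to $a$ modulo $S'$. The second case reduces to the first by the next lemma.
\end{proof}

\begin{lemma}
If $M$ is finite and $a\in\gc M$ generates a solvable subalgebra $S$, then $S$ is finite.
\end{lemma}

\begin{proof}
Take a flag of the $S$-module $M$, with generators $m_1,\dots,m_r$, and choose $d$ so that
\[
a*m_i\in(H\otimes1)\oH m_i+\sum_{j<i}(H\otimes F^dH)\oH m_j\qquad\text{for all } i.
\]
The finite-dimensional space $W=\sum_i(F^{(r-i)d}H)m_i$ generates $M$, and $a*W\subset H\otimes W$ by \eqref{straight}. Thus $a$ belongs to
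\[
E=\{b\in\gc M\mid b*W\subset H\otimes W\}.
\]
This $H$-module embeds in $\Hom_\kk(W,H\otimes W)$, hence is finite. It suffices to check that it is a subalgebra.

Let $b,c\in E$, $w\in W$, and write $[b*c]=\sum_s(h_s\otimes1)\oH e_s$ with linearly independent $h_s$. By \eqref{action}, the element
\[
[b*c]*w=(\mathcal F\otimes\id)\sum_sh_s\otimes(e_s*w)
\]
lies in $H\otimes H\otimes W$. As $\mathcal F$ is bijective, $e_s*w\in H\otimes W$ for each $s$, so $e_s\in E$.
\end{proof}

\section{Decomposition of finite vertex algebras}

\subsection{Background on vertex algebras}

From now on $\kk=\C$ and $H=\C[\partial]$. Let $V$ be a vertex algebra \cite{K}, with vacuum $\mathbf 1$, translation operator $\partial$ and fields $Y(a,z)=\sum_na_{(n)}z^{-n-1}$. It is \emph{finite} if it is a finite $H$-module. Write $A\cdot B$ for the span of all $a_{(n)}b$ with $a\in A$, $b\in B$, $n\in\mathbb Z$. An $H$-submodule $A$ is a \emph{subalgebra} if $\mathbf 1\in A$ and $A\cdot A\subset A$, an \emph{ideal} if $V\cdot A\subset A$, and \emph{abelian} if $A\cdot A=0$. An abelian ideal consists of nilpotent elements, so it is contained in the nilradical $\Nil V$.

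The bracket $[a_\lambda b]=\sum_{n\geq0}\lambda^na_{(n)}b/n!$ makes $V$ into a Lie conformal algebra $V^\lie$, that is, a Lie pseudoalgebra over $H$. In this notation, a weight vector $m$ of weight $\alpha$ satisfies
\[
a_\lambda\bigl(p(\partial)m\bigr)=\alpha_a(\lambda)\,p(\partial+\lambda)m,\qquad\text{where }\alpha_a(\lambda)=\alpha(a)|_{\partial=-\lambda}.
\]
The commutator formula for the modes $a_{(n)}$, $n\geq0$, can be written as
\begin{equation}\label{wick}
[a_\lambda Y(b,z)c]=e^{\lambda z}Y([a_\lambda b],z)c+Y(b,z)[a_\lambda c].
\end{equation}

\begin{thm}[\cite{D}]\label{solvable}
If $V$ is a finite vertex algebra, then $V^\lie$ is solvable.
\end{thm}

\subsection{Products of weight submodules}

The following fact, and the use of \eqref{wick} to prove it, go back to \cite{D}.

\begin{lemma}\label{products}
Let $V=\bigoplus V^\alpha$ be the decomposition of a finite vertex algebra under a nilpotent subalgebra $C\subset V^\lie$. Then $V^\alpha\cdot V^\beta\subset V^{\alpha+\beta}$, and $V^\alpha\cdot V^\beta=0$ if $\alpha,\beta\neq0$.
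\end{lemma}

\begin{proof}
Suppose that the projection $\pi$ onto $V^\gamma$ does not kill $V^\alpha\cdot V^\beta$. We must show that $\gamma=\alpha+\beta$ and that $\alpha$ or $\beta$ vanishes.

Take flags $(A_i)$ of $V^\alpha$ and $(B_j)$ of $V^\beta$, and choose $i+j$ minimal with $\pi(A_i\cdot B_j)\neq0$. Let $b\in A_i$, $c\in B_j$ be the corresponding generators. By minimality and translation invariance, $v(z)=\pi Y(b,z)c$ is nonzero, and \eqref{wick} gives
\[
[a_\lambda v(z)]=\bigl(e^{\lambda z}\alpha_a(\lambda)+\beta_a(\lambda)\bigr)v(z),\qquad a\in C.
\]
In a flag of $V^\gamma$, take the first term containing all coefficients of $v(z)$, and reduce modulo the preceding term. Then $v(z)$ becomes a nonzero series $f(\partial,z)m$, where $m$ has weight $\gamma$ and $f\in\C[\partial]((z))$.

If $\gamma=0$, the left-hand side above becomes zero. This forces $e^{\lambda z}\alpha_a+\beta_a=0$ for all $a$, so $\alpha=\beta=0$. If $\gamma\neq0$, then $Hm$ is free, and
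\[
\gamma_a(\lambda)f(\partial+\lambda,z)=\bigl(e^{\lambda z}\alpha_a(\lambda)+\beta_a(\lambda)\bigr)f(\partial,z).
\]
Taking the lowest power of $z$ and then the highest power of $\partial$ yields $\gamma=\alpha+\beta$.

Were $\alpha,\beta$ both nonzero, we could choose $a$ with $\alpha_a\beta_a\gamma_a\neq0$. Then
\[
g(\lambda)=\frac{f(\partial+\lambda,z)}{f(\partial,z)}=p(\lambda)e^{\lambda z}+q(\lambda)
\]
for nonzero rational functions $p,q$. Being independent of $\partial$, this ratio satisfies $g(\lambda+\mu)=g(\lambda)g(\mu)$. The series $1,e^{\lambda z},e^{\mu z},e^{(\lambda+\mu)z}$ are linearly independent over $\C(\lambda,\mu)$, so the coefficient of $e^{\lambda z}$ gives $p(\lambda)q(\mu)=0$, a contradiction.
\end{proof}

\subsection{The root space decomposition}

We can now prove \cite[Theorem 5.1]{DM}, together with the self-normalizing property.

\begin{thm}\label{main}
Let $V$ be a finite vertex algebra. The central series of $V^\lie$ stabilizes to an abelian ideal $N=V^{[\infty]}\subset\Nil V$ of $V$. Moreover $V=U\ltimes N$, where $U$ is a subalgebra of $V$ such that $U^\lie$ is nilpotent and self-normalizing in $V^\lie$.
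\end{thm}

\begin{proof}
By Theorems \ref{solvable} and \ref{supplement}, $V=C+V'$ for a nilpotent subalgebra $C\subset V^\lie$. Decompose $V$ under $C$ and set
\[
U=V^0,\qquad N=\bigoplus_{\alpha\neq0}V^\alpha .
\]
Then $U$ contains $C$ and every element killed by $C$, in particular $\mathbf 1$. By Lemma \ref{products}, $U$ is a subalgebra and $N$ is an abelian ideal, so $V=U\ltimes N$.

Take a flag of the $V^\lie$-module $V/N$, say of length $r$. Its weights vanish on $C$, which acts nilpotently on $V/N\simeq V^0$. They also vanish on $V'$, hence on all of $V$. Therefore $V^{[r]}\subset N$, and $U^\lie\simeq V^\lie/N$ is nilpotent.

On the other hand, $N$ has a $C$-flag whose weights are all nonzero, so $[C,N]=N$. Thus $N\subset V^{[k]}$ for every $k$, with equality when $k\geq r$.

Finally, let $u\in U$ and $v\in N$ be such that $u+v$ normalizes $U$. Then $[C,v]\subset U\cap N=0$. Hence $v\in U$, and so $v=0$.
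\end{proof}

\subsection{An example}

The last section of \cite{DM} exhibits, inside a finite vertex algebra, the Lie conformal algebra $L=Ha\oplus Hu$ with
\[
[a*a]=(1\otimes\partial-\partial\otimes1)\oH u,\qquad[a*u]=(1\otimes1)\oH u,\qquad[u*u]=0.
\]
In the proof of Proposition \ref{split} we may take $n=1$, $\psi(a)=0$, $\psi(u)=1$, and $\xi=a_x$ for any $x\in X$ with $x(1)=1$. Formula \eqref{coad} gives $\chi(a)=\partial-x(\partial)$, so $K$ is generated over $H$ by
\[
\bar a=a-\partial u+x(\partial)u .
\]
As the scalar $x(\partial)$ varies, we obtain the one-parameter family of modifications of $a$ found in \cite{DM}.

\begin{thebibliography}{BDK}

\bibitem[BDK]{BDK} B.~Bakalov, A.~D'Andrea and V.~G.~Kac, \emph{Theory of finite pseudoalgebras}, Adv. Math. \textbf{162} (2001), 1--140.

\bibitem[Ba]{Ba} D.~W.~Barnes, \emph{On Cartan subalgebras of Lie algebras}, Math. Z. \textbf{101} (1967), 350--355.

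\bibitem[D]{D} A.~D'Andrea, \emph{Finite vertex algebras and nilpotence}, J. Pure Appl. Algebra \textbf{212} (2008), 669--688.

\bibitem[DK]{DK} A.~D'Andrea and V.~G.~Kac, \emph{Structure theory of finite conformal algebras}, Selecta Math. (N.S.) \textbf{4} (1998), 377--418.

\bibitem[DM]{DM} A.~D'Andrea and G.~Marchei, \emph{A root space decomposition for finite vertex algebras}, Doc. Math. \textbf{17} (2012), 783--805.

\bibitem[Di]{Di} J.~Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta Sci. Math. (Szeged) \textbf{16} (1955), 246--250.

\bibitem[K]{K} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., University Lecture Series \textbf{10}, Amer. Math. Soc., 1998.

\bibitem[OT]{OT} B.~Omirov and Y.~Tan, \emph{Structure theory of finite solvable Lie conformal algebras}, arXiv:2610.11304 (2026).

\end{thebibliography}

\end{document}
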